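\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Hyp}{\mathcal{H}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Where the obstructions begin]
{Where the obstructions to determinantal representability begin}
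\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It was once conjectured that every real zero polynomial has a power which is
the determinant of a monic symmetric linear pencil. Br\"and\'en disproved this.
We determine exactly in which degrees and numbers of variables the conjecture
is true. The case left open by earlier work is that of cubics in four
variables, and we settle it by proving a quaternionic Lax theorem: every
hyperbolic cubic form in five variables is the Moore determinant of a definite
pencil of $3\times3$ quaternionic hermitian matrices. Its fourth power is
therefore a definite real symmetric determinant, and no smaller exponent works
for all such cubics. This strengthens recent theorems of Netzer and of Cao and
Wang. The proof combines a continuity argument with Gorenstein duality on the
Grassmannian of lines in $\PP^5$.
\end{abstract}
\maketitle

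\section{Representing powers of real zero polynomials}

Call $p\in\RR[x_1,\ldots,x_n]$ a \emph{real zero polynomial} (RZ polynomial) if
$p(0)=1$ and $t\mapsto p(tx)$ has only real zeros for every $x\in\RR^n$. Call
$p$ \emph{determinantal} if
\begin{equation}\label{detrep}
p(x)=\det(I+x_1A_1+\cdots+x_nA_n)
\end{equation}
for some real symmetric matrices $A_1,\ldots,A_n$, of any size. Determinantal
polynomials are RZ polynomials. Since $p$ and $p^N$ bound the same convex set
around the origin, a representation \eqref{detrep} of any power of $p$
describes that set by a linear matrix inequality. This leads to the following
question.

\begin{question}\label{Q}
For which $d$ and $n$ does every RZ polynomial of degree $d$ in $n$ variables
have a determinantal power?
\end{question}

In the plane no power is needed. This is the theorem that solved the Lax
conjecture, see \cite{LPR}.

\begin{theorem}[Helton--Vinnikov, \cite{HV}]\label{HV}
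Every RZ polynomial in two variables is determinantal.
\end{theorem}

The answer to Question~\ref{Q} is also positive for quadrics, by Netzer and Thom
\cite{NT}, and for cubics in three variables, by the work of Buckley and
Ko\v{s}ir \cite{BK} on cubic surfaces. Br\"and\'en \cite{Br} found the first RZ
polynomial with no determinantal power, a quartic built from the V\'amos
matroid. Saunderson \cite{Sa} gave examples for all $d\ge4$ and $n\ge3$, as well
as the first cubic example. Blekherman, Kummer, Sanyal, Shu and Sun
\cite{BKSSS} then found a cubic example with six homogeneous variables, that is,
with $n=5$. One pair remained, $(d,n)=(3,4)$.

Two consequences of a positive answer for this pair were recently proved. Netzer
\cite{Ne} showed that the convex set bounded by an RZ cubic in four variables is
a spectrahedron, and Cao and Wang \cite{CW} used his construction to show that
the known sum of squares obstruction to determinantal powers vanishes. Neither
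result represents a power of the polynomial. The difference matters: the
specialized V\'amos quartic bounds a spectrahedron, but has no determinantal
power \cite{Ku}.

We prove that the polynomial itself is a determinant of the smallest possible
size, provided that one works over the quaternions $\HH$. Let $\Her_3(\HH)$ be
the real vector space of $3\times3$ hermitian matrices over $\HH$, and let $\Det$
be the Moore determinant, which is recalled in Section~\ref{pf}.

\begin{theorem}\label{main}
Let $p$ be an RZ polynomial of degree at most three in four variables. Then there
are $A_1,\ldots,A_4\in\Her_3(\HH)$ such that
$$
p(x)=\Det(I+x_1A_1+x_2A_2+x_3A_3+x_4A_4).
$$
In particular $p^2$ is the determinant of a monic complex hermitian pencil of size
$6$, and $p^4$ is the determinant of a monic real symmetric pencil of size $12$.
\end{theorem}

No smoothness or genericity is assumed. This completes the answer to
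Question~\ref{Q}.

\begin{theorem}\label{class}
Let $d,n\geq 1$. Every RZ polynomial of degree $d$ in $n$ variables has a
determinantal power if and only if
$$
d\le2,\qquad\mbox{or}\qquad n\le2,\qquad\mbox{or}\qquad d=3\mbox{ and }n\le4 .
$$
Moreover, let $n\in\{3,4\}$ and $N\ge1$. Then $p^N$ is determinantal for all RZ
cubics $p$ in $n$ variables if and only if $2^{n-2}$ divides $N$.
\end{theorem}

Over $\CC$ the Moore determinant becomes the Pfaffian, and Pfaffian
representations of complex cubic threefolds are well studied, see
\cite{AR,Be,MT}. What is new in Theorem~\ref{main} is that the representation
can be chosen real and definite. We use the continuity method, which goes back
to Hilbert's work on ternary quartics \cite{Hi}, and which Leykin and Plaumann
\cite{LP} applied to hyperbolic plane curves. It requires that a certain
differential be surjective at \emph{every} representation of every smooth
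cubic. Adler \cite{AR} used the same differential at a general point, see also
\cite{Be}. In Section~\ref{pf} we obtain the surjectivity from Gorenstein
duality. Theorem~\ref{main} is proved in Section~\ref{cont} and
Theorem~\ref{class} in Section~\ref{rest}. In Section~\ref{cons} we derive the
theorems of Netzer and of Cao and Wang, and show that Theorem~\ref{main}
contains Hilbert's theorem.

These results are about polynomials, and they do not settle the larger questions
about sets. The generalized Lax conjecture is now known to be false, even if
projections are allowed \cite{OA1,OA2}, although it holds for strictly
hyperbolic polynomials \cite{KN}. We have not been able to decide whether the
hyperbolicity cone of every cubic, in any number of variables, is a projection
of a spectrahedron.

\section{Quaternionic determinants and Pfaffians}\label{pf}

Write a $3\times3$ matrix over $\HH$ as $X=X_1+X_2j$ with $X_1,X_2$ complex, and
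put
$$
\chi(X)=\begin{pmatrix}X_1&X_2\\-\overline{X_2}&\overline{X_1}\end{pmatrix},
\qquad
J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.
$$
The map $\chi$ is an injective homomorphism of real algebras that commutes with
taking adjoints. We call $X\in\Her_3(\HH)$ \emph{positive definite} if $\chi(X)$
is. A matrix $X$ is hermitian exactly when $X_1$ is hermitian and $X_2$ is
skew-symmetric, and then $J\chi(X)$ is skew-symmetric. The \emph{Moore
determinant} is the cubic form
$$
\Det(X)=\Pf(J\chi(X))/\Pf(J),\qquad X\in\Her_3(\HH).
$$
It satisfies
\begin{equation}\label{square}
\Det(X)^2=\det\chi(X).
\end{equation}
Thus $\Det(tI-X)$ is a monic polynomial whose square is the characteristic
polynomial of the hermitian matrix $\chi(X)$. It follows that $\Det$ is real
valued, and that it is positive on positive definite matrices. For every
invertible $3\times 3$ matrix $P$ over $\HH$ we have
\begin{equation}\label{congr}
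\Det(PXP^*)=\Det(PP^*)\Det(X).
\end{equation}
Indeed, the two sides are polynomials in $X$ which have the same square by
\eqref{square}, and the same nonzero value at $X=I$.

Let $\Skew_6$ be the space of complex skew-symmetric $6\times6$ matrices. The map
$X\mapsto J\chi(X)$ extends to an isomorphism
\begin{equation}\label{iso}
\Her_3(\HH)\otimes_\RR\CC\longrightarrow\Skew_6 .
\end{equation}
To see this, note that both spaces have dimension $15$, and that
$\chi(X)+i\chi(Y)=0$ forces $X=Y=0$ when $X$ and $Y$ are hermitian.

The partial derivatives of $\Pf$ on $\Skew_6$ are, up to sign, the fifteen
Pfaffians of the principal $4\times4$ submatrices. Denote these partial
derivatives by $q_1,\ldots,q_{15}$. They are the Pl\"ucker quadrics, and their
common zero set
$$
G=\{S\in\Skew_6:\rank S\le2\}
$$
is the affine cone over the Grassmannian of lines in $\PP^5$. We will use the
following classical facts.

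\begin{theorem}[see \cite{BV,Ho}]\label{gor}
The ring $\CC[\Skew_6]/(q_1,\ldots,q_{15})$ is a Gorenstein domain of dimension
$9$ with Hilbert series
$$
\frac{1+6t+6t^2+t^3}{(1-t)^9}.
$$
\end{theorem}

A form is \emph{smooth} if its gradient has no complex zero other than the
origin.

\begin{proposition}\label{onto}
Let $S:\CC^5\to\Skew_6$ be a linear map for which $\Pf(S(x))$ is smooth. Then
every cubic form on $\CC^5$ can be written as
$$
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\Pf\big(S(x)+\varepsilon T(x)\big)
$$
for some linear map $T:\CC^5\to\Skew_6$.
\end{proposition}

\begin{proof}
If $S(x)\in G$, then the gradient of $\Pf\circ S$ vanishes at $x$ by the chain
rule, so $x=0$. Hence $S$ is injective, and its image $W$ satisfies
$W\cap G=\{0\}$. We identify $\CC^5$ with $W$. The derivative in the statement is
$\sum_iT_iq_i$, where the coordinates $T_i$ of $T$ are arbitrary linear forms on
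$W$. We must therefore prove that $\CC[W]/(q_1,\ldots,q_{15})$ vanishes in degree
three.

The set $W+G$ has dimension at most $5+9<15$, so we may choose $w\in\Skew_6$
outside it. Since $G$ is a cone, the six-dimensional space $W'=W+\CC w$ also
meets $G$ only in the origin. Nine independent linear forms that vanish on $W'$
thus form a system of parameters for the ring in Theorem~\ref{gor}. That ring is
Cohen--Macaulay, so they are a regular sequence. Hence
$$
B=\CC[W']/(q_1,\ldots,q_{15})=B_0\oplus B_1\oplus B_2\oplus B_3
$$
is an Artinian Gorenstein algebra whose graded pieces have dimensions $1,6,6,1$.
In particular the multiplication $B_1\times B_2\to B_3$ is a perfect pairing.

Let $\ell$ be a nonzero linear form on $W'$ with kernel $W$. It is nonzero in $B$,
since the $q_i$ have degree two. By the perfect pairing $\ell B_2=B_3$. Thus
$B/\ell B=\CC[W]/(q_1,\ldots,q_{15})$ vanishes in degree three.
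\end{proof}

The proof shows why five is the critical number of variables. For a pencil in six
variables that meets $G$ only in the origin, the cokernel of the differential is
$B_3$, which has dimension one.

\section{Representations by a continuity argument}\label{cont}

A real form $h$ is \emph{hyperbolic} with respect to a vector $e$ if $h(e)>0$ and
$t\mapsto h(x+te)$ has only real zeros for every real $x$. It is \emph{strictly
hyperbolic} if these zeros are simple whenever $x\notin\RR e$. The set of $x$ for
which all the zeros are negative is an open convex cone \cite{Ga}, the
\emph{hyperbolicity cone} of $h$. A \emph{pencil} is a linear map $A$ into a space
of hermitian matrices, and it is \emph{definite} if $A(e)$ is positive definite.

In this section $e=(1,0,0,0,0)$, and we write points of $\RR^5$ as $(x_0,y)$ with
$y\in\RR^4$. In the $35$-dimensional space of real cubic forms on $\RR^5$ we
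consider the sets
\begin{align*}
\Hyp&=\{h: h\mbox{ is hyperbolic with respect to }e\},\\
\UU&=\{h: h\mbox{ is smooth, and strictly hyperbolic with respect to }e\},\\
\DD&=\{\Det\circ A: A:\RR^5\to\Her_3(\HH)\mbox{ is a definite pencil}\}.
\end{align*}
By \eqref{square} we have $\DD\subseteq\Hyp$, and our aim is to prove equality.

The first half of the proof of the next lemma is the cubic case of a theorem of
Nuij \cite{Nu}.

\begin{lemma}\label{conn}
The set $\UU$ is open and connected, and it is dense in $\Hyp$.
\end{lemma}

\begin{proof}
A cubic form with $h(e)>0$ can be written uniquely as
$$
h=\lambda\big(u^3-3q(y)u+2c(y)\big),\qquad u=x_0+\ell(y),
$$
where $\lambda>0$ and $\ell,q,c$ are forms of degrees $1,2,3$. The discriminant of
$u^3-3qu+2c$ is $108(q^3-c^2)$. Hence $h$ is hyperbolic if and only if
$c^2\le q^3$ on the unit sphere, and strictly hyperbolic if and only if
$c^2<q^3$ there. The set $\UU'$ of strictly hyperbolic cubics is therefore open.
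It is dense in $\Hyp$, as one sees by adding $\varepsilon|y|^2$ to $q$. It is
connected, since $c$ may be scaled down to zero within $\UU'$, and the triples
$(\lambda,\ell,q)$ with $\lambda>0$ and $q$ positive definite form a convex set.

The set $\UU'\setminus\UU$ is semialgebraic and closed in $\UU'$. It is enough to
show that its dimension is at most $33$, because removing such a set from a
connected open subset of $\RR^{35}$ leaves a dense connected open set.

A form in $\UU'$ has no real singular point, since $\partial h/\partial x_0$ does
not vanish at its nonzero real zeros. So a form in $\UU'\setminus\UU$ is singular
at a non-real point $z\in\PP^4(\CC)$, and then also at $\bar z\ne z$. Choose complex
coordinates $u_1,\ldots,u_5$ in which $z$ and $\bar z$ are the first two coordinate
points. A cubic is singular at both points exactly when the coefficients of the
ten distinct monomials $u_1^2u_j$ and $u_2^2u_j$, $1\le j\le5$, vanish. The
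resulting space of complex cubics has dimension $25$ and is stable under
conjugation, so its real members form a space of real dimension $25$. The points
$z$ form a semialgebraic set of real dimension $8$. Hence
$\dim(\UU'\setminus\UU)\le25+8=33$.
\end{proof}

Let $A$ be a definite pencil and $h=\Det\circ A$. The matrix
$P=h(e)^{1/6}A(e)^{-1/2}$ is a real polynomial in $A(e)$, so it lies in
$\Her_3(\HH)$. We have $PA(e)P=h(e)^{1/3}I$, and \eqref{congr} with $X=A(e)$ gives
$\Det(P^2)=1$. Replacing $A$ by $PAP$, which does not change $h$, we may thus always
assume that
\begin{equation}\label{normal}
A(e)=h(e)^{1/3}I .
\end{equation}

\begin{lemma}\label{closed}
The set $\DD$ is closed in $\Hyp$.
\end{lemma}

\begin{proof}
Suppose that $h_m=\Det\circ A_m$ converges to $h\in\Hyp$, where each $A_m$ is
normalized as in \eqref{normal}. Fix $x\in\RR^5$. By \eqref{square} the
eigenvalues of $\chi(A_m(x))$ are the zeros of $t\mapsto h_m(x+te)$ multiplied by
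$-h_m(e)^{1/3}$. These polynomials converge, and the limit $h(e)$ of their leading
coefficients is nonzero, so the eigenvalues are bounded. As the matrices are
hermitian, the sequence $A_m(x)$ is bounded. Applying this to a basis of $\RR^5$
we find a subsequence of $(A_m)$ that converges to a pencil $A$. Then
$\Det\circ A=h$ and $A(e)=h(e)^{1/3}I$.
\end{proof}

\begin{lemma}\label{open}
The set $\DD\cap\UU$ is open and nonempty.
\end{lemma}

\begin{proof}
Consider the polynomial map $A\mapsto\Det\circ A$ from pencils
$\RR^5\to\Her_3(\HH)$ to real cubic forms. By \eqref{iso} its complexification is,
up to sign, the map $S\mapsto\Pf\circ S$. A real linear map is surjective if its
complexification is. So by Proposition~\ref{onto} our map is a submersion at every
$A$ for which $\Det\circ A$ is smooth. Since the definite pencils form an open set,
$\DD\cap\UU$ is open.

The singular locus of the hypersurface $\Pf=0$ is $G$, which has codimension $6$ in
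$\Skew_6$. By Bertini's theorem $\Pf\circ S$ is therefore smooth for all $S$ in a
nonempty Zariski open set of linear maps $\CC^5\to\Skew_6$. The definite pencils
are Zariski dense among these maps, since they form a nonempty open subset of a
real form of that vector space. Hence there is a definite pencil $A$, normalized as
in \eqref{normal}, for which $h=\Det\circ A$ is smooth.

It remains to check that $h$ is strictly hyperbolic. If it is not, there is a real
$x\ne0$ such that $t=0$ is a multiple zero of $h(x+te)$. By \eqref{square} the
hermitian matrix $\chi(A(x))$ then has the eigenvalue $0$ with multiplicity at
least four. Thus $J\chi(A(x))\in G$, which contradicts the smoothness of $h$.
\end{proof}

We can now prove the homogeneous form of the main theorem.

\begin{theorem}\label{homog}
Every cubic form in five variables that is hyperbolic with respect to $e$ equals
$\Det\circ A$ for a pencil $A:\RR^5\to\Her_3(\HH)$ with $A(e)$ positive definite.
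\end{theorem}

\begin{proof}
By Lemmas~\ref{closed} and~\ref{open}, the set $\DD\cap\UU$ is nonempty, open and
closed in $\UU$. Since $\UU$ is connected, $\UU\subseteq\DD$. Since $\UU$ is dense
in $\Hyp$ and $\DD$ is closed in $\Hyp$, we conclude that $\DD=\Hyp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The form $h(x_0,y)=x_0^3\,p(y/x_0)$ is hyperbolic with respect to $e$, and
$h(e)=1$. Apply Theorem~\ref{homog}, normalize as in \eqref{normal}, and set
$x_0=1$. The representation of $p^2$ is given by \eqref{square}. For $p^4$, replace
each complex hermitian matrix $U+iV$, with $U$ and $V$ real, by the real symmetric
matrix
$$
\begin{pmatrix}U&-V\\V&U\end{pmatrix},
$$
whose determinant is $\det(U+iV)^2$.
\end{proof}

\begin{remark}\label{surf}
The same argument recovers the known fact \cite{BK} that a hyperbolic cubic form
in four variables is the determinant of a definite complex hermitian pencil of size
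three. Now $G$ is the cone of $3\times3$ matrices of rank at most one. It has
codimension $4$, its ideal is generated by the partial derivatives of the
determinant, and its coordinate ring is Cohen--Macaulay with Hilbert series
$(1+4t+t^2)/(1-t)^5$, see \cite{BV}. So the quotient considered in
Proposition~\ref{onto} vanishes in degree three, without passing to a larger space.
In Lemma~\ref{conn} the singular forms have dimension at most $12+6=18$ in a space
of dimension $20$.
\end{remark}

\section{The other degrees and dimensions}\label{rest}

The matrices in \eqref{detrep} may be larger than the degree, which amounts to an
extra linear factor in the homogeneous determinant. The next lemma removes such a
factor. It is a version of the size reductions in \cite[Section~2]{Br} and
\cite{NT}.

\begin{lemma}\label{split}
Let $g$ be hyperbolic with respect to $e$, and let $\ell$ be a linear form with
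$\ell(e)=1$ that vanishes at some point of the hyperbolicity cone of $g$. If
$\ell^mg$ is the determinant of a definite symmetric pencil for some $m\ge0$, then
so is $g$.
\end{lemma}

\begin{proof}
After a congruence and a rescaling of $g$ we may assume that $\det M=\ell^mg$ and
$M(e)=I$. Let $\Omega$ be the intersection of $\ker\ell$ with the hyperbolicity
cone of $g$. It is a nonempty convex cone which is open in $\ker\ell$. For
$a\in\Omega$ we have
$$
\det(tI+M(a))=t^mg(a+te),
$$
so $M(a)$ is positive semidefinite, with a kernel of dimension exactly $m$. If
$a,b\in\Omega$, then $\ker M(a+b)=\ker M(a)\cap\ker M(b)$, and all three kernels
have the same dimension. Hence $K=\ker M(a)$ does not depend on $a\in\Omega$. Since
$\Omega$ spans $\ker\ell$, the matrix $M(x)=\ell(x)I+M(x-\ell(x)e)$ acts on $K$ as
multiplication by $\ell(x)$, for every $x$. It therefore preserves $K^\perp$, and
its restriction to $K^\perp$ has determinant $g$.
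\end{proof}

\begin{corollary}\label{chart}
Let $h$ be a hyperbolic form of degree $d$ in $n+1\ge2$ variables. There is an RZ
polynomial $p$ of degree $d$ in $n$ variables with the following property: whenever
$p^N$ is determinantal, $h^N$ is the determinant of a definite symmetric pencil.
\end{corollary}

\begin{proof}
Assume that $h(e)=1$. Pick $a\notin\RR e$ in the hyperbolicity cone, and a linear
form $\ell$ with $\ell(e)=1$ and $\ell(a)=0$. Let $p(x)=h(e+x)$ for $x\in\ker\ell$.
This is an RZ polynomial, and it has degree $d$ since $h(a)\ne0$. A representation
\eqref{detrep} of $p^N$ of size $s$ homogenizes to a definite symmetric pencil with
determinant $\ell^{s-dN}h^N$. Now apply Lemma~\ref{split}.
\end{proof}

For cubics in many variables we use the following example. It has a Wronskian which
is not a sum of squares, and this excludes determinantal powers by \cite{KPV}.

\begin{theorem}[\cite{BKSSS}]\label{six}
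There is a hyperbolic cubic form in six variables no power of which is the
determinant of a definite symmetric pencil.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{class}]
The case $d=1$ is trivial, the case $d=2$ is proved in \cite{NT}, and the case
$n\le2$ follows from Theorem~\ref{HV}. If $d=3$ and $n=4$, then $p^4$ is
determinantal by Theorem~\ref{main}. If $d=3$ and $n=3$, then $p^2$ is
determinantal by Remark~\ref{surf}. Taking direct sums we get all multiples of these
exponents.

A counterexample remains one when it is regarded as a polynomial in more variables.
Theorem~\ref{six} and Corollary~\ref{chart} therefore settle $d=3$, $n\ge5$. For
$d\ge4$ it is enough to treat $n=3$, and we repeat Br\"and\'en's argument
\cite{Br}. Identifying the variables in pairs in the bases generating polynomial of
the V\'amos matroid gives
$$
v(y)=y_1^2y_2^2+4(y_1+y_2+y_3+y_4)(y_1y_2y_3+y_1y_2y_4+y_1y_3y_4+y_2y_3y_4).
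$$
By a theorem of Wagner and Wei \cite{WW}, $v$ is hyperbolic with respect to
$e=(1,1,1,1)$, and its hyperbolicity cone contains the positive orthant. The same
holds for $h=(y_1+y_2+y_3+y_4)^{d-4}v$. Suppose that $h^N=\det(\sum_iy_iB_i)$ for a
definite symmetric pencil. Then the $B_i$ are positive semidefinite. For
$S\subseteq\{1,2,3,4\}$ let $r(S)$ be the degree of $h$ in the variables $y_i$,
$i\in S$. The sum of the images of the $B_i$, $i\in S$, has dimension
$\rank\sum_{i\in S}B_i=Nr(S)$. Ingleton's inequality for four subspaces \cite{In}
then gives
$$
r(12)+r(134)+r(234)+r(3)+r(4)\le r(13)+r(14)+r(23)+r(24)+r(34).
$$
But the left side is $16+5(d-4)$ and the right side is $15+5(d-4)$. So no power of
$h$ is a definite symmetric determinant, and Corollary~\ref{chart} applies.

It remains to show that $2^{n-2}$ must divide $N$ when $n\in\{3,4\}$. Let
$$
g=x_0^2-x_1^2-\cdots-x_n^2,\qquad h=(x_0-2x_1)g,\qquad e=(1,0,\ldots,0).
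$$
If $p^N$ is determinantal for all RZ cubics $p$ in $n$ variables, then $h^N$ is a
definite symmetric determinant by Corollary~\ref{chart}. The form $x_0-2x_1$ vanishes
at $(2,1,0,\ldots,0)$, which lies in the hyperbolicity cone of $g$. By
Lemma~\ref{split},
$$
g^N=\det(x_0I+x_1A_1+\cdots+x_nA_n)
$$
with real symmetric matrices $A_i$ of size $2N$. The eigenvalues of $\sum_ix_iA_i$ are
$\pm(\sum_ix_i^2)^{1/2}$, each with multiplicity $N$. Hence the $A_i$ anticommute and
square to $I$. The space $E=\ker(A_1-I)$ has dimension $N$ and is preserved by
$A_2A_3$, whose square is $-I$. So $E$ is a complex vector space and $N$ is even. If
$n=4$, then $A_2A_4$ also preserves $E$ and squares to $-I$, and it anticommutes with
$A_2A_3$. So $E$ is a vector space over $\HH$, and $4$ divides $N$.
\end{proof}

\section{Consequences for hyperbolic cubics}\label{cons}

Write $D_a$ for the derivative in the direction $a$. Part (1) below is Netzer's theorem
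\cite{Ne} with matrices of size six, and part (2) is the theorem of Cao and Wang
\cite{CW}. Part (3) says that the polymatroid obstruction of \cite{Br} does not occur
for these cubics.

\begin{corollary}\label{three}
Let $h$ be a cubic form in at most five variables that is hyperbolic with respect to
$e$, and let $C$ be the closure of its hyperbolicity cone.
\begin{enumerate}
\item $C$ is defined by a complex hermitian linear matrix inequality of size $6$.
\item For all $a,b\in C$, the Wronskian $D_ah\,D_bh-h\,D_aD_bh$ is a sum of squares.
\item For all $a_1,\ldots,a_m\in C$, the polymatroid
$S\mapsto2\deg_th\big(e+t\sum_{i\in S}a_i\big)$ is representable over $\CC$.
\end{enumerate}
\end{corollary}

\begin{proof}
Adding variables if necessary, let $A$ be as in Theorem~\ref{homog} and put
$M=\chi\circ A$. Then $\det M=h^2$ and $M(e)$ is positive definite, so $x\in C$ if and
only if $M(x)$ is positive semidefinite. This proves (1). The images of the matrices
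$M(a_i)$ represent the polymatroid in (3).

The inverse of a skew-symmetric matrix, multiplied by its Pfaffian, has polynomial
entries. Hence $M^{\#}=hM^{-1}$ is a hermitian matrix of quadratic forms.
Differentiating $\log h^2=\log\det M$ twice gives
$$
2(D_ah\,D_bh-h\,D_aD_bh)=\tr\big(M^{\#}M(a)M^{\#}M(b)\big).
$$
The right side is the sum of the squared absolute values of the entries of
$M(a)^{1/2}M^{\#}M(b)^{1/2}$, which proves (2).
\end{proof}

Give the $14$-dimensional space $V$ of traceless matrices in $\Her_3(\HH)$ the norm
$|X|^2=\frac16\tr X^2$. The form $\frac12\Det$ on $V$ is Cartan's quaternionic
isoparametric cubic. It turns out to be universal for cubic forms in four variables.

\begin{corollary}
A cubic form $c$ on $\RR^4$ satisfies $|c|\le1$ on the unit sphere if and only if
$c=\frac12\Det\circ A$ for a linear isometric embedding $A:\RR^4\to V$.
\end{corollary}

\begin{proof}
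For $X\in V$ we have $\Det(tI+X)=t^3-3|X|^2t+\Det X$. As in Lemma~\ref{conn}, the bound
on $c$ says that $t^3-3|y|^2t+2c(y)$ is hyperbolic with respect to $(1,0)$. By
Theorem~\ref{homog} and \eqref{normal} this holds if and only if the form equals
$\Det(tI+A(y))$ for a linear map $A:\RR^4\to\Her_3(\HH)$. Now compare coefficients.
\end{proof}

Finally we show that Theorem~\ref{homog} contains Hilbert's theorem \cite{Hi}, apart
from the count of the squares.

\begin{corollary}[Hilbert]
Every nonnegative ternary quartic form is a sum of squares.
\end{corollary}

\begin{proof}
Let $f(x_0,y)$ be such a form, where $y=(y_1,y_2)$. Factor $f(0,y)=P(y)Q(y)$ into
nonnegative binary quadratic forms, and define a cubic form $h$ in the five variables
$x_0,u,w,y_1,y_2$ by
$$
x_0h=(x_0u-P)(x_0w-Q)-f .
$$
We claim that $h$ is hyperbolic with respect to $e=(1,T,T,0,0)$ if $T>f(1,0)^{1/2}$. Fix
$y\in\RR^2$, and write $f(x_0,y)=|\psi_0+\psi_1x_0+\psi_2x_0^2|^2$ for real $x_0$, with
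$\psi_i\in\CC$. Then $|\psi_0|^2=P(y)Q(y)$ and $|\psi_2|^2=f(1,0)$. Choose
$\alpha,\beta\in\CC$ with $|\alpha|^2=P(y)$, $|\beta|^2=Q(y)$ and
$\bar\alpha\beta=\psi_0$. Taking the Schur complement of the first entry shows that, for
this value of $y$,
$$
h=\det\begin{pmatrix}
x_0&\alpha&\beta\\
\bar\alpha&u&-\psi_1-\psi_2x_0\\
\bar\beta&-\bar\psi_1-\bar\psi_2x_0&w
\end{pmatrix}.
$$
Translating by $te$ leaves $y$ fixed and adds $t$ times a positive definite matrix to
this hermitian matrix, which proves the claim. The same formula with $y=0$ shows that
the coordinate directions of $u$ and $w$ lie in the closure of the hyperbolicity cone.
By Corollary~\ref{three},
$$
\frac{\partial h}{\partial u}\frac{\partial h}{\partial w}
-h\frac{\partial^2h}{\partial u\,\partial w}
=(x_0w-Q)(x_0u-P)-x_0h=f
$$
is a sum of squares.
\end{proof}

\end{document}
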